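\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Zhang twisting and invariant basis number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the groups $\Gamma$ for which the standard finiteness conditions on free modules survive all Zhang twists of $\Gamma$-graded algebras. For invariant basis number and for stable finiteness these are the locally finite groups, and for the rank condition they are the amenable groups. The case $\Gamma=\Z$ gives a negative answer to a question of Nam and Srivastava. In that case we also construct a finitely presented algebra with invariant basis number whose twist $B$ by a graded automorphism satisfies $B\simeq B^2$ as a module.
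\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an algebra graded by a group $\Gamma$, and let $A^\tau$ be a Zhang twist of $A$. By~\cite{Zha96} there is an equivalence of categories of graded modules
$$
\Gr(A)\simeq\Gr(A^\tau)
$$
which matches the shifts of the two regular modules. A homogeneous isomorphism between graded free modules over one algebra therefore produces such an isomorphism over the other. The equivalence gives no information about inhomogeneous isomorphisms, and Nam and Srivastava ask whether a Zhang twist of a $\Z$-graded algebra with invariant basis number (IBN) again has IBN~\cite[Question~1.1]{NS26}. They observe that this is true for $\N$-graded algebras and prove it for twists by automorphisms of finite order. They leave open the cases of automorphisms of infinite order and of general twisting systems.

The aim of this paper is to settle this question, for all grading groups and together with its analogues for the rank condition and stable finiteness. Over any field, the answer is as follows.
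\begin{center}
\smallskip
\begin{tabular}{l|c|c|c}
preserved by all twists? & stable finiteness & rank condition & IBN\\ \hline
$\Gamma$ locally finite & yes & yes & yes\\
$\Gamma$ amenable, not locally finite & no & yes & no\\
$\Gamma$ nonamenable & no & no & no
\end{tabular}
\smallskip
\end{center}
The paper is arranged as follows.

\smallskip

In Section~\ref{sec:prelim} we recall the three finiteness conditions and the twisting construction.

\smallskip

Section~\ref{sec:invariants} contains the positive results, which hold for arbitrary twisting systems. We convert matrices over $A^\tau$ into larger matrices over $A$, indexed by a finite subgroup or by a F{\o}lner set. The finite order theorem of~\cite{NS26} is a special case.

\smallskip

In Section~\ref{sec:translation} we prove the negative results and obtain the classification, Theorem~\ref{thm:main}. The examples are the translation rings $T^\Gamma\rtimes\Gamma$. Their connection with amenability is well known~\cite{Ele97,ALLW18,LO24}. The main point here is that they can lose IBN for amenable groups too. If $T$ fails the rank condition, then all integer multiples of $[T]$ in $K_0(T)$ are represented by idempotent matrices of one fixed size. This allows us to replace a paradoxical decomposition of $\Gamma$ by an \emph{unbounded} flow to infinity, and such a flow exists whenever $\Gamma$ is not locally finite.

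\smallskip

In Section~\ref{sec:fp} we return to $\Gamma=\Z$ and give a counterexample in which the twist comes from an automorphism and both algebras are finitely presented.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is an arbitrary field and $\Gamma$ is a group with neutral element $1$. Algebras are nonzero unital $K$-algebras, homomorphisms are unital, and modules are right modules.

\subsection{Finiteness conditions}

For the following notions see~\cite[\S1]{Lam99}.

\begin{definition}
Let $R$ be an algebra, and let $X\in\Mat_{n\times m}(R)$ and $Y\in\Mat_{m\times n}(R)$ range over all pairs of matrices with $XY=I_n$. We say that $R$
\begin{itemize}
\item has \emph{IBN} if $YX=I_m$ is only possible when $m=n$;
\item satisfies the \emph{rank condition} if always $n\le m$;
\item is \emph{stably finite} if $m=n$ implies $YX=I_n$.
\end{itemize}
\end{definition}

Stable finiteness implies the rank condition (also called unbounded generating number), and the rank condition implies IBN. If there is a homomorphism $R\to R'$ and $R'$ has IBN or satisfies the rank condition, then the same is true of $R$. Stable finiteness passes to subalgebras and direct products. If $[R]=0$ in $K_0(R)$, then $R^{r+1}\simeq R^r$ for some $r$, so $R$ does not have IBN.

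Recall also that idempotent matrices $e$ and $f$ define isomorphic projective modules if and only if they are \emph{equivalent}, that is, $e=ab$ and $f=ba$ for some matrices $a$ and $b$.

\begin{example}\label{ex:cohn}
The Cohn algebra
$$
C=K\langle a_1,a_2,b_1,b_2\mid b_ia_j=\delta_{ij}\rangle
$$
has IBN~\cite{Coh66,AK16}. The idempotents $a_1b_1$ and $a_2b_2$ are orthogonal and equivalent to $1$. Hence $C\simeq C\oplus C\oplus P$ with $P=(1-a_1b_1-a_2b_2)C$, and $C$ fails the rank condition.
\end{example}

\subsection{Zhang twists}

Let $A=\bigoplus_{g\in\Gamma}A_g$ be a graded algebra.

\begin{definition}[\cite{Zha96}]
A \emph{twisting system} on $A$ is a family $\tau=(\tau_g)_{g\in\Gamma}$ of degree preserving linear bijections of $A$ such that
\begin{equation}\label{eq:twist}
\tau_g(a\,\tau_h(b))=\tau_g(a)\,\tau_{gh}(b)\quad(g,h\in\Gamma,\ a\in A_h,\ b\in A).
\end{equation}
The \emph{Zhang twist} $A^\tau$ is the graded vector space $A$ with the product $a*b=a\,\tau_h(b)$ for $a\in A_h$.
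\end{definition}

By~\cite{Zha96}, without changing the isomorphism class of $A^\tau$ we may assume that $\tau_1$ is the identity and $\tau_g(1)=1$ for all $g$, and we always do so. Then $A$ and $A^\tau$ have the same unit. The maps $\tau_g^{-1}$ form a twisting system on $A^\tau$ whose twist is $A$, so being a Zhang twist is a symmetric relation.

An action of $\Gamma$ by graded algebra automorphisms is a twisting system. For $\Gamma=\Z$ this gives the twist $A^\sigma$ by a single automorphism $\sigma$, introduced in~\cite{ATV91}.

\begin{example}\label{ex:skew}
Let $\Gamma$ act on an algebra $R$, and let $\pi\colon G\to\Gamma$ be a surjective group homomorphism. Grade the group algebra $R[G]$ by giving $Rs$ the degree $\pi(s)$, for $s\in G$. Then $\Gamma$ acts on $R[G]$ by the graded automorphisms $\tau_g(rs)=(g\cdot r)s$, and
$$
(rs)*(r's')=r\,(\pi(s)\cdot r')\,ss'.
$$
Thus $R[G]^\tau$ is the skew group algebra $R\rtimes G$, where $G$ acts through $\pi$.
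\end{example}

\section{Twisting invariants}\label{sec:invariants}

In this section $\tau$ is an arbitrary twisting system on a $\Gamma$-graded algebra $A$.

For a matrix $X$ over $A^\tau$, write $X=\sum_gX_g$ for its decomposition into homogeneous components, and put $\supp X=\{g\mid X_g\ne0\}$. If $X$ has size $n\times m$ and $E,F\subset\Gamma$ are finite nonempty sets, we define a block matrix over $A$ by
$$
X^{E,F}=\bigl(\tau_g(X_{g^{-1}h})\bigr)_{g\in E,\,h\in F}\in\Mat_{n|E|\times m|F|}(A).
$$
Note that $(I_n)^{E,E}=I_{n|E|}$. The next lemma is a finite version of the fact that $A$ and $A^\tau$ have isomorphic associated $\Gamma$-algebras~\cite{Sie11}.

\begin{lemma}\label{lem:blocks}
Let $X$ and $Y$ be matrices over $A^\tau$ such that $X*Y$ is defined. If $E\cdot\supp X\subset F$, then
$$
X^{E,F}\,Y^{F,E}=(X*Y)^{E,E}.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:twist}, for $g,k\in E$ the $(g,k)$ block of the left side is
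$$
\sum_{h\in F}\tau_g(X_{g^{-1}h})\,\tau_h(Y_{h^{-1}k})=\tau_g\Bigl(\sum_{h\in F}X_{g^{-1}h}*Y_{h^{-1}k}\Bigr).
$$
We have $X_{g^{-1}h}=0$ for $h\notin F$, so the last sum equals $(X*Y)_{g^{-1}k}$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $A^\tau$ be a Zhang twist of a $\Gamma$-graded algebra $A$.
\begin{enumerate}
\item If $\Gamma$ is amenable, then $A^\tau$ satisfies the rank condition if and only if $A$ does.
\item If $\Gamma$ is locally finite, then the same holds for IBN and for stable finiteness.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry it suffices to pass from $A$ to $A^\tau$. Suppose that $X*Y=I_n$, where $X$ and $Y$ have sizes $n\times m$ and $m\times n$.

\smallskip

(i) Assume that $m<n$, and put $S=\supp X$. By F{\o}lner's criterion there is a finite nonempty set $E\subset\Gamma$ with $m|ES|<n|E|$. Lemma~\ref{lem:blocks} gives $X^{E,ES}\,Y^{ES,E}=I_{n|E|}$, and $X^{E,ES}$ has $m|ES|$ columns. So $A$ fails the rank condition.

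\smallskip

(ii) Let $F$ be a finite subgroup containing the supports of $X$ and $Y$. Then
$$
X^{F,F}\,Y^{F,F}=I_{n|F|},\qquad Y^{F,F}X^{F,F}=(Y*X)^{F,F}.
$$
If $A$ has IBN and $Y*X=I_m$, we get $n|F|=m|F|$, hence $n=m$. If $A$ is stably finite and $m=n$, we get $(Y*X)^{F,F}=I_{n|F|}$. The block row of $(Y*X)^{F,F}$ indexed by $1\in F$ lists the components $(Y*X)_h$, $h\in F$, and all other components of $Y*X$ vanish. Hence $Y*X=I_n$.
\end{proof}

\begin{remark}
If $\tau_g$ depends only on the image of $g$ in a quotient $\bar\Gamma$, then $A^\tau$ is also a twist for the induced $\bar\Gamma$-grading, and only $\bar\Gamma$ needs to be amenable or locally finite. For $\Gamma=\Z$ and $\bar\Gamma$ finite we recover the theorem of Nam and Srivastava~\cite{NS26} that IBN and the rank condition are invariant under twists by automorphisms of finite order. Truncation to F{\o}lner sets is a standard device. In the graded setting it is used in~\cite{LO24} to compare a ring with its component of degree~$1\in\Gamma$.
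\end{remark}

\section{Translation rings}\label{sec:translation}

We now show that the hypotheses on $\Gamma$ in Proposition~\ref{prop:positive} are necessary. For an algebra $T$, let $T^\Gamma$ be the algebra of all functions $\Gamma\to T$. We let $\Gamma$ act on functions on $\Gamma$ by $(g\cdot f)(x)=f(g^{-1}x)$. By Example~\ref{ex:skew}, the \emph{translation ring} $T^\Gamma\rtimes\Gamma$ is a Zhang twist of $T^\Gamma[\Gamma]$.

There are homomorphisms
\begin{equation}\label{eq:retract}
T\to T^\Gamma[\Gamma]\to T,
\end{equation}
given by the constant functions and by $\sum_gf_g\,g\mapsto\sum_gf_g(1)$. So $T^\Gamma[\Gamma]$ has IBN, or satisfies the rank condition, exactly when $T$ does.

\subsection{Piecewise translations}

Call an injective map $\varphi\colon\Gamma\to\Gamma$ a \emph{piecewise translation} if $\varphi(x)x^{-1}$ takes only finitely many values. The use of such maps in the next proof is standard; compare~\cite{Ele97,ALLW18}, and~\cite{KMR13,Sca18} for uniform Roe algebras.

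\begin{proposition}\label{prop:piecewise}
There is a stably finite $\Gamma$-graded algebra $A$ with a Zhang twist $B$ such that
\begin{enumerate}
\item if $\Gamma$ is not locally finite, then $B$ is not stably finite;
\item if $\Gamma$ is not amenable, then $B\simeq B^2$ as $B$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a surjection $\pi\colon G\to\Gamma$ with $G$ free, and put $A=K^\Gamma[G]$ and $B=K^\Gamma\rtimes G$, as in Example~\ref{ex:skew}. The algebra $A$ embeds in a product of copies of $K[G]$. Since $G$ is residually finite, $K[G]$ embeds in a product of finite dimensional algebras. Hence $A$ is stably finite.

Let $\varphi$ be a piecewise translation. Choose $s_1,\dots,s_r\in G$ and a partition $\Gamma=\bigsqcup_iD_i$ such that $\varphi(x)=\pi(s_i)x$ for $x\in D_i$. Writing $1_D$ for the characteristic function of $D$, define elements of $B$ by
$$
a_\varphi=\sum_is_i1_{D_i}=\sum_i1_{\varphi(D_i)}s_i,\qquad
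b_\varphi=\sum_i1_{D_i}s_i^{-1}=\sum_is_i^{-1}1_{\varphi(D_i)}.
$$
The sets $D_i$ are pairwise disjoint, and so are the sets $\varphi(D_i)$. Therefore
\begin{equation}\label{eq:isometry}
b_\varphi a_\varphi=1,\qquad a_\varphi b_\varphi=1_{\varphi(\Gamma)}.
\end{equation}

\smallskip

(i) Let $S$ be a finite symmetric set generating an infinite subgroup of $\Gamma$. By K\"onig's lemma there are distinct elements $x_0,x_1,\dots$ with $x_{i+1}\in Sx_i$. Let $\varphi$ send $x_i$ to $x_{i+1}$ and fix all other elements. Its image misses $x_0$, so $b_\varphi a_\varphi=1\ne a_\varphi b_\varphi$.

\smallskip

(ii) By Tarski's theorem~\cite{Wag85} there are two piecewise translations whose images partition $\Gamma$. By~\eqref{eq:isometry}, the unit of $B$ is then a sum of two orthogonal idempotents, each equivalent to $1$.
\end{proof}

\begin{remark}\label{rem:nonamenable}
Freeness of $G$ was used only to make $A$ stably finite. With $G=\Gamma$ the same argument shows that $K^\Gamma\rtimes\Gamma$, and hence every $T^\Gamma\rtimes\Gamma$, fails IBN when $\Gamma$ is not amenable.
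\end{remark}

\subsection{Unbounded flows}

For amenable $\Gamma$, all twists of an algebra satisfying the rank condition have IBN, by Proposition~\ref{prop:positive}. To lose IBN we must therefore start from an algebra such as the one in Example~\ref{ex:cohn}.

We need the following form of the vanishing of locally finite homology in degree zero. It is the unbounded counterpart of a theorem of Block and Weinberger~\cite{BW92}, by which the functions $f_s$ can be chosen bounded only for nonamenable groups.

\begin{lemma}\label{lem:flow}
If $\Gamma$ is not locally finite, then there are a finite set $S\subset\Gamma$ and functions $f_s\colon\Gamma\to\Z$, $s\in S$, such that $\sum_{s\in S}(f_s-s\cdot f_s)$ is the constant function $1$.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric set generating an infinite subgroup, and join each $x\in\Gamma$ to the elements $sx$, $s\in S$. The components of this graph are countably infinite and locally finite.

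Fix a component $W$ and an exhaustion $\emptyset=F_0\subset F_1\subset\cdots$ of $W$ by finite sets. Let $U_n$ be the union of the infinite components of $W\setminus F_n$. As $W\setminus F_n$ has finitely many components, $U_n$ is cofinite in $W$. Moreover, $W=U_0\supset U_1\supset\cdots$ and $\bigcap_nU_n=\emptyset$. For each $x\in W$ take the largest $n$ with $x\in U_n$, and choose by K\"onig's lemma an infinite injective path $\rho_x$ in $U_n$ starting at $x$. A vertex of $F_n$ can lie on $\rho_x$ only if $x\notin U_n$. So every vertex lies on finitely many of these paths.

Do this in every component. Let $f_s(z)$ be the number of chosen paths that contain the step from $z$ to $sz$. Then $\sum_sf_s(z)$ counts the paths leaving $z$, while $\sum_s(s\cdot f_s)(z)=\sum_sf_s(s^{-1}z)$ counts the paths entering $z$. The difference is $1$, since exactly one path starts at $z$ and none ends there.
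\end{proof}

\begin{proposition}\label{prop:flow}
Assume that $\Gamma$ is not locally finite and that $T$ fails the rank condition. Then for $B=T^\Gamma\rtimes\Gamma$ we have $[B]=0$ in $K_0(B)$. In particular, $B$ does not have IBN.
\end{proposition}

\begin{proof}
By assumption there are $n\ge1$ and a module $P$ such that $T^n\simeq T^n\oplus T\oplus P$. Hence, for $a,b\ge0$, the isomorphism class of $T^n\oplus T^a\oplus P^b$ depends only on $j=a-b$. Denote it by $M_j$. Then
\begin{equation}\label{eq:M}
M_0\simeq T^n,\qquad M_1\simeq T^{n+1},\qquad M_i\oplus M_j\simeq M_{i+j}\oplus T^n\quad(i,j\in\Z).
\end{equation}
In particular $M_j\oplus M_{-j}\simeq T^{2n}$. So each $M_j$ is the image of an idempotent $e_j\in\Mat_{2n}(T)$, whose size does not depend on $j$.

A matrix over $T^\Gamma$ is just a function from $\Gamma$ to matrices of a fixed size over $T$. Thus every function $f\colon\Gamma\to\Z$, bounded or not, defines an idempotent
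$$
e_f\in\Mat_{2n}(T^\Gamma),\qquad e_f(x)=e_{f(x)}.
$$
For the same reason, two idempotent matrices over $T^\Gamma$ are equivalent if they are equivalent at every point. Put
$$
c(f)=[e_f]-n[B]\in K_0(B).
$$
By~\eqref{eq:M}, the map $c\colon\Z^\Gamma\to K_0(B)$ is additive and sends the constant function $1$ to $[B]$. In $\Mat_{2n}(B)$ we have $e_{g\cdot f}=g\,e_f\,g^{-1}$, so $c(g\cdot f)=c(f)$. With $f_s$ as in Lemma~\ref{lem:flow}, we conclude that
$$
[B]=\sum_{s\in S}\bigl(c(f_s)-c(s\cdot f_s)\bigr)=0.\qedhere
$$
\end{proof}

\subsection{Classification}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $K$ be a field and $\Gamma$ be a group. The following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is locally finite;
\item every Zhang twist of a $\Gamma$-graded $K$-algebra with IBN has IBN;
\item every Zhang twist of a stably finite $\Gamma$-graded $K$-algebra is stably finite.
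\end{enumerate}
The following conditions are also equivalent:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Gamma$ is amenable;
\item every Zhang twist of a $\Gamma$-graded $K$-algebra satisfying the rank condition satisfies the rank condition;
\item every Zhang twist of a stably finite $\Gamma$-graded $K$-algebra has IBN.
\end{enumerate}
Both statements remain true if we allow only twists by actions of $\Gamma$ by graded automorphisms.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:positive} shows that (i) implies (ii) and (iii), and that (iv) implies (v). Clearly (v) implies (vi). By Proposition~\ref{prop:piecewise}, (iii) implies (i) and (vi) implies (iv).

Assume that $\Gamma$ is not locally finite, and let $C$ be the algebra of Example~\ref{ex:cohn}. Then $C^\Gamma[\Gamma]$ has IBN by~\eqref{eq:retract}, while its twist $C^\Gamma\rtimes\Gamma$ does not, by Proposition~\ref{prop:flow}. So (ii) implies (i).

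Finally, all our counterexamples are of the form described in Example~\ref{ex:skew}, so they are twists by actions.
\end{proof}

The same arguments determine which translation rings have IBN.

\begin{corollary}
The algebra $T^\Gamma\rtimes\Gamma$ has IBN if and only if either $\Gamma$ is locally finite and $T$ has IBN, or $\Gamma$ is amenable and $T$ satisfies the rank condition.
\end{corollary}

\begin{proof}
Each of the two conditions is sufficient by~\eqref{eq:retract} and Proposition~\ref{prop:positive}. Conversely, suppose that $T^\Gamma\rtimes\Gamma$ has IBN. Then so does its subalgebra $T$, and $\Gamma$ is amenable by Remark~\ref{rem:nonamenable}. If $\Gamma$ is not locally finite, then $T$ satisfies the rank condition by Proposition~\ref{prop:flow}.
\end{proof}

\section{A finitely presented example}\label{sec:fp}

The algebras of the previous section are very large. For $\Gamma=\Z$, however, all that is needed is an algebra with IBN, an automorphism $\sigma$ and an idempotent $p$ such that $[\sigma(p)]=[p]+[1]$. In this section we realize these data by finitely many generators and relations.

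For idempotents $e$ and $f$ we write $e\le f$ if $ef=fe=e$.

\begin{definition}
A quadruple $(p,u,v,y)$ of elements of an algebra is \emph{admissible} if $y$ is invertible and
$$
p^2=p,\qquad vu=1,\qquad pu=0=vp,\qquad p+uv\le ypy^{-1}.
$$
\end{definition}

The first relations say that $p$ and $e=uv$ are orthogonal idempotents and that $e$ is equivalent to $1$. In particular, $p+uv$ is an idempotent.

\begin{lemma}\label{lem:shift}
If $(p,u,v,y)$ is admissible and $e=uv$, then so are
$$
(p+e,\ yu,\ vy^{-1},\ y)\qquad\text{and}\qquad(p-y^{-1}ey,\ y^{-1}u,\ vy,\ y).
$$
These two operations on admissible quadruples are inverse to each other.
\end{lemma}

\begin{proof}
Put $q=ypy^{-1}$, so that $p+e\le q$. Both operations preserve the relation $vu=1$.

For the first quadruple, $e$ is replaced by $e'=yey^{-1}$. We have $q\,yu=ypu=0$ and $vy^{-1}q=vpy^{-1}=0$. Since $p+e\le q$, it follows that $(p+e)yu=0=vy^{-1}(p+e)$. It also follows that $e'$ is orthogonal to $q$, so
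$$
(p+e)+e'\le q+e'=y(p+e)y^{-1}.
$$

For the second quadruple, $e$ is replaced by $e''=y^{-1}ey$. Since $e\le q$, the element $p''=p-e''=y^{-1}(q-e)y$ is an idempotent. From $u=eu$ and $v=ve$ we get $(q-e)u=0=v(q-e)$, that is, $p''y^{-1}u=0=vy\,p''$. Finally,
$$
p''+e''=p\le q-e=yp''y^{-1}.
$$

The last assertion follows from $(p+e)-y^{-1}e'y=p$ and $p''+e''=p$.
\end{proof}

Let $R$ be the algebra generated by $p,u,v,y^{\pm1}$ subject to the relations saying that $(p,u,v,y)$ is admissible. It is finitely presented, and by Lemma~\ref{lem:shift} it has an automorphism $\sigma$ given by
$$
\sigma(p)=p+uv,\qquad\sigma(u)=yu,\qquad\sigma(v)=vy^{-1},\qquad\sigma(y)=y.
$$

\begin{lemma}\label{lem:rep}
There is a homomorphism from $R$ to the Cohn algebra $C$.
\end{lemma}

\begin{proof}
We have to find an admissible quadruple in $C$. With $P$ as in Example~\ref{ex:cohn}, put $N=C\oplus P$. Then $C\simeq C\oplus N$, and adding $P$ to both sides gives $N\simeq N\oplus N$. Consequently
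$$
C\simeq C\oplus N\oplus N=C\oplus C\oplus P\oplus N.
$$
Let $1=p+e+r+r'$ be the corresponding decomposition into orthogonal idempotents. As $eC\simeq C$, there are $u\in eC$ and $v\in Ce$ with $vu=1$ and $uv=e$, and then $pu=0=vp$. For $q=p+e+r$ we have
$$
qC\simeq C\oplus N\simeq C\simeq pC,\qquad(1-q)C\simeq N\simeq N\oplus N\simeq(1-p)C.
$$
The sum of isomorphisms $pC\to qC$ and $(1-p)C\to(1-q)C$ is an automorphism of the module $C$. It is left multiplication by an invertible element $y$, and $ypy^{-1}=q\ge p+e$.
\end{proof}

\begin{theorem}\label{thm:fp}
Let $A=R[t,t^{-1}]$, with $R$ in degree $0$ and $t$ central of degree $1$, and extend $\sigma$ to $A$ by $\sigma(t)=t$. Then $A$ and its twist $B=A^\sigma$ are finitely presented, $A$ has IBN, and $B\simeq B^2$ as $B$-modules.
\end{theorem}

\begin{proof}
Sending $t$ to $1$ and applying Lemma~\ref{lem:rep} gives a homomorphism $A\to C$, so $A$ has IBN. By Example~\ref{ex:skew}, $B$ is the skew Laurent polynomial algebra $R[t,t^{-1};\sigma]$. Both $A$ and $B$ are finitely presented because $R$ is.

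In $B$ we have $tpt^{-1}=p+uv$. Hence
$$
pB\simeq pB\oplus uvB\simeq pB\oplus B.
$$
Adding $(1-p)B$ to both sides, we obtain $B\simeq B\oplus B$.
\end{proof}

\begin{remark}
In the terminology of~\cite{NS26}, the algebra $B$ has module type $(1,2)$, so all its nonzero finitely generated free modules are isomorphic. By Proposition~\ref{prop:positive}(i), the failure of the rank condition for $A$ is unavoidable in any $\Z$-graded example.
\end{remark}

\end{document}
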